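\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}

\title{The Conlon--Ferber bound from a single union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Ferber proved that $r(t;q+1)>2^{t/2}q^{3t/8+o(t)}$ for every prime $q$. We give a half-page proof that uses only the first-moment calculation in Erd\H{o}s's 1947 lower bound. It needs no linear algebra, no vertex sampling and no random homomorphisms. It works for every integer $q\ge2$ and gives the stronger, explicit bound $r(t;q+1)>\frac1{17}2^{3t/8}q^{t/2-1}$ for all $t\ge8$.
\end{abstract}

\section{Introduction}

Let $r(t;\ell)$ be the least $n$ such that every $\ell$-coloring of the edges of $K_n$ contains a monochromatic $K_t$. For decades, the best exponential lower bounds came from Erd\H{o}s's random coloring \cite{Erdos} and the product coloring of Abbott \cite{Abbott} and Lefmann \cite{Lefmann}. In 2020, Conlon and Ferber \cite[Theorem 1]{CF} improved them for all $\ell\ge3$ by proving that
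\begin{equation}\label{eq:CF}
r(t;q+1)>2^{t/2}q^{3t/8+o(t)}\qquad\text{for every prime } q.
\end{equation}

\paragraph{Later work.}
Each of the following results, for fixed $\ell\geq3$, also implies \eqref{eq:CF}.
\begin{itemize}
\item Wigderson \cite{Wigderson} proved $r(t;\ell)\ge2^{3(\ell-2)t/8+t/2-o(t)}$. Following Alon and R\"odl \cite{AR}, he overlaid random blow-ups of the Conlon--Ferber graph.
\item Sawin \cite{Sawin} replaced that algebraic graph by a binomial random graph, and raised $3/8$ to $0.383796$.
\item Campos and Pohoata \cite{CP}, and independently Attwa, L\'opez Vidal and Morris \cite{ALM}, raised the constant slightly further using random geometric graphs.
\item Brada\v{c} \cite{Bradac} proved $r(t;\ell)=\Omega(2^{(\ell-1)t/2})$ with a new construction from finite geometry.
\end{itemize}
To our knowledge, Brada\v{c}'s bound is the strongest known, and Sawin's argument with edge density $1/2$ is the simplest known proof of \eqref{eq:CF}.

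\paragraph{What is new.}
We give a simpler proof of \eqref{eq:CF}, in the following stronger form.

\begin{theorem}\label{thm:main}
For all integers $q\ge2$ and $t\ge8$,
\[
r(t;q+1)\;>\;\tfrac1{17}\,2^{3t/8}\,q^{t/2-1}\;>\;2^{t/2}\,q^{3t/8-6}.
\]
\end{theorem}

The second inequality holds because $q^{t/8}\ge2^{t/8}$ and $q^5>17$. So Theorem~\ref{thm:main} gives \eqref{eq:CF} with no primality assumption and with an absolute constant in place of $o(t)$. For $q\ge3$ it is exponentially stronger than \eqref{eq:CF}; for four colors the base is $2.246$ rather than $2.135$. It does not improve the exponents in the later work listed above. The contribution is the proof, which quotes no other result.

\paragraph{The idea.}
The classical product coloring has about $2^{t/2}$ blocks, each of about $q^{t/2}$ vertices. It uses red or blue between each pair of blocks and $q$ other colors inside the blocks, so $q+2$ colors in all. We dispense with blue by recoloring the blue edges at random with the $q$ inner colors. The union bound must then run over all blue cliques of blocks. There are only about $2^{t^2/8}$ of these, so it is enough to shrink each block by the $t$-th root of that number, $2^{t/8}$.

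\section{Proof of Theorem \ref{thm:main}}

Let
\[
m=\bigl\lfloor 2^{(t-1)/2}\bigr\rfloor,\qquad
b=\bigl\lfloor \tfrac13\,2^{-t/8}q^{t/2-1}\bigr\rfloor .
\]
Both numbers being rounded are at least $1$, so each rounding loses at most a factor $2$. As $12\sqrt2<17$, we have $mb>\frac1{17}2^{3t/8}q^{t/2-1}$.

Split the vertices of $K_{mb}$ into $m$ blocks of size $b$, and color the edges as follows, making all choices independently.
\begin{quote}
\emph{For each pair of blocks toss a fair coin. If it shows heads, color all edges between the two blocks red. Give every remaining edge, inside or between blocks, one of $q$ other colors uniformly at random.}
\end{quote}
The expected number of sets of $k$ blocks whose $\binom k2$ coins all show heads is
\[
E_k=\binom mk2^{-\binom k2}\le\frac{2^{k(t-k)/2}}{k!},
\]
and the same holds for tails. In particular $E_t\le1/t!$. Also $\sum_{k=1}^tE_k\le2\cdot2^{t^2/8}$, since $k(t-k)\le t^2/4$.

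A red $K_t$ meets $t$ distinct blocks whose coins all show heads. So one exists with probability at most $E_t\le 1/t!$.

A monochromatic $K_t$ of any other color lies in the union of some $k\le t$ blocks whose coins all show tails, namely the blocks that it meets. Such a union has at most $\binom{tb}{t}\le (tb)^t/t!\le(3b)^t$ subsets of size $t$. Given the coins, each of these subsets is monochromatic with probability $q^{1-\binom t2}$. So such a $K_t$ exists with probability at most
\[
\sum_{k=1}^tE_k\,(3b)^t\,q^{1-\binom t2}
\;\le\;2\cdot2^{t^2/8}\cdot2^{-t^2/8}q^{t^2/2-t}\cdot q^{1-\binom t2}
\;=\;2q^{1-t/2}\;\le\;\frac14 .
\]
Since $1/t!+1/4<1$, some $(q+1)$-coloring of $K_{mb}$ has no monochromatic $K_t$. Hence $r(t;q+1)>mb$. \qed

\section{Comparison with earlier proofs}

The blocks come from the product coloring \cite{Abbott,Lefmann}. Coloring the complement of a $K_t$-free graph at random is an idea of Conlon and Ferber \cite{CF}. Using a blow-up for that graph is due to Wigderson \cite{Wigderson}, and blowing up a binomial random graph is due to Sawin \cite{Sawin}. For $q=2$, our coloring is Sawin's at density $1/2$, with a fixed equipartition in place of his random map and without his conditioning. The inequality $k(t-k)\le t^2/4$ is the counterpart of his quadratic optimization.

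The proofs in \cite{CF,Wigderson,Bradac} are algebraic. Each needs a dimension argument over a finite field to exclude cliques, and a separate count of independent sets. In \cite{CF,Wigderson} that count is organized by rank and uses the bound on the dimension of an isotropic subspace. Here the single formula for $E_k$ does both jobs.

Sawin's proof avoids algebra. It introduces the infimum $c_{t,t}$, over $K_t$-free graphs, of the probability that $t$ random vertices form an independent set. His Lemma~1 bounds $r(t;\ell)$ in terms of $c_{t,t}$ by overlaying $\ell-2$ random homomorphisms and a random $2$-coloring. His Lemma~2 bounds $c_{t,t}$ by conditioning a random graph to be $K_t$-free, sampling its vertices with repetition, and counting the patterns of repetition with Stirling numbers. The papers \cite{CP,ALM} add geometric estimates to this scheme.

Two observations let us do without that scheme.
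\begin{enumerate}
\item \emph{One structured color is enough, for every $q$.} The proofs in \cite{CF,Wigderson,Sawin} use $q-1$ structured colors and two uniformly random ones. We use one structured color and $q$ random ones. This exchanges the roles of $2$ and $q$ in \eqref{eq:CF}, which can only increase the bound, and it leaves nothing to overlay.
\item \emph{The blow-up need not be random.} A random map makes \emph{each} $t$-set unlikely to avoid red. With fixed blocks this fails, since a $t$-set inside a block always avoids red. But only the \emph{total number} of $t$-sets avoiding red matters, and its expectation is at most $\sum_kE_k\binom{tb}{t}$.
\end{enumerate}
So even for three colors, the auxiliary extremal problem, the reduction lemma, the random map, the conditioning on $K_t$-freeness and the count of repetition patterns all disappear.

\paragraph{Remark: a biased coin.}
For three colors the simplification loses nothing in the exponent against \cite{Sawin}. Let the coins show heads with probability $p=0.455$. Write $p=2^{-\alpha}$ and $1-p=2^{-\beta}$, so that $\alpha>\beta$, and put $\gamma=\alpha^2/(8\beta)=0.1842\ldots$. Take
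\[
m=\bigl\lfloor2^{\alpha(t-1)/2}\bigr\rfloor,\qquad
b=\bigl\lfloor\tfrac13\,2^{-\gamma t}q^{t/2-1}\bigr\rfloor .
\]
A red $K_t$ exists with probability at most $\binom mt p^{\binom t2}\le1/t!$. The expected number of all-tails sets of $k$ blocks is
\[
\binom mk(1-p)^{\binom k2}\le\frac{2^{k(\alpha t-\beta k)/2}}{k!}\le\frac{2^{\gamma t^2}}{k!}.
\]
The rest of the proof applies with $\gamma$ in place of $1/8$, and gives $r(t;q+1)>mb$. Since $\alpha/2-\gamma=0.38379\ldots$, taking $q=2$ yields $r(t;3)>2^{0.8837t}$ for all large $t$. This is Sawin's three-color exponent.

\end{document}
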